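\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tRic}{\widetilde{\operatorname{Ric}}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\En}{\mathcal E}

\title[On the mass of stationary Finsler spacetimes]{Positive mass and the Lichnerowicz theorem\\ for stationary Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finsler spacetime, stationary spacetime, positive mass, vacuum equation, Killing horizon}

\begin{document}
\begin{abstract}
We prove a positive mass theorem for asymptotically flat, stationary Finsler spacetimes of dimension at least four whose Ricci scalar is non-negative on timelike vectors. The mass depends on a timelike direction at infinity, and it is positive in every direction unless the spacetime is a vector space with a translation invariant Lorentz-Finsler function. We deduce that the theorem of Einstein, Pauli and Lichnerowicz holds for Rutz's vacuum equation: an everywhere regular, stationary, asymptotically flat solution is flat. These results require no Berwald or Landsberg condition, no spatial symmetry and no differentiability on the light cones. We also show that a real-analytic Finsler spacetime which is smooth up to its light cones and has a bifurcate Killing horizon is Lorentzian.
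\end{abstract}
\maketitle

\section{Introduction}
In a Finsler spacetime the square of proper time need not be quadratic in the velocity. A gravitational field equation must then determine a function of position and direction, so it leaves much more room for solutions than Einstein's equation does. The simplest vacuum equation, due to S.~F. Rutz \cite{Rutz}, asks that the Ricci scalar vanish. A variational one was found in \cite{PW,HPV}.

A basic question about such a theory is which isolated stationary systems it admits. In general relativity their mass is positive \cite{SY,Wit}, and there are no gravitational solitons: a regular, stationary, asymptotically flat vacuum solution is flat \cite{EP,Lic} (see \cite{And} for a version without asymptotic conditions). Finsler spacetimes with a timelike Killing vector field were studied by E.~Caponio and G.~Stancarone \cite{CS}, whose motivating examples include Finslerian versions of the Schwarzschild and Kerr metrics. Non-Lorentzian vacuum solutions, singular in some timelike directions, appear in \cite{Rutz,LC}. To our knowledge, the general results on such solutions concern Berwald spacetimes, whose geodesics come from an affine connection: analyticity of static solutions \cite{CM}, a Birkhoff theorem \cite{VPC}, and the classification in \cite{VBP}. In this work we prove the positivity of the mass and the absence of solitons with no restriction on the type of the metric.

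By a \emph{Finsler spacetime} we mean a connected manifold $\tilde M$ of dimension $n+1$, with an open set $A\subset T\tilde M\setminus0$ whose fibres are non-empty convex cones, and a smooth function $L\colon A\to(-\infty,0)$. We require $L$ to be positively homogeneous of degree $2$, and its fundamental tensor $g_v=\frac12\partial^2_{vv}L$ to be non-degenerate of index $1$. The vectors in $A$ are called \emph{timelike}. We set $F=\sqrt{-L}$, and the \emph{proper time} of a timelike curve is $\int F(\dot\gamma)$. The Ricci scalar $\Ric\colon A\to\R$ is recalled in Section~\ref{s:ric}. Throughout, $n\ge3$.

\begin{dfn}\label{d:stat}
Let $\tilde M=\R\times M$ and $K=\partial_t$. The \emph{energy} of $v\in A$ is $\En(v)=(\partial_vF)_v(K)$. We call $(\tilde M,L)$ \emph{standard stationary} if:

(i) $A$ and $L$ are invariant under the flow of $K$, and $K$ takes values in $A$;

(ii) $dt>0$ on $\bar A\setminus0$;

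(iii) for every $E$, the set $\{v\in A: dt(v)=1,\ \En(v)\le E\}$ is compact over compact subsets of $\tilde M$.

\noindent We put $N=F(K)=\En(K)$, a positive function on $M$.
\end{dfn}

Condition (iii) says that the speed of light cannot be approached with bounded energy. It holds whenever $L$ extends to a $C^1$ function which vanishes on the light cones and has non-zero fibre derivative there, in particular for the Finsler spacetimes of \cite{Beem,JS}.

We allow $M$ to have a compact boundary, which we always assume to be \emph{timelike convex}. This means that, if $\bb\ge0$ is a defining function of $\partial M$, then $\ddot\bb<0$ for every timelike geodesic at an instant of tangency to $\R\times\partial M$. Such a boundary can enclose a black hole. An example is the region $r\ge r_0$ of the Schwarzschild spacetime, with $2m<r_0\le3m$.

\begin{dfn}\label{d:af}
A \emph{flat model} is a translation invariant, standard stationary Finsler spacetime $(\R\times\R^n,L_0)$, with cone $A_0$, whose fundamental tensor at $K$ is $-dt^2+|dx|^2$. A standard stationary $(\tilde M,L)$ is \emph{asymptotically flat}, with model $L_0$, if $M$ is the union of a compact set and an end $\{x\in\R^n:r=|x|\ge R_0\}$ with the following property. There are $q>(n-2)/2$ and $\varepsilon>0$ such that every compact $Q\subset A_0$ lies in the fibres of $A$ for large $r$, and
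\begin{equation}\label{af}
\partial_x^j\partial_v^l(L-L_0)=O(r^{-q-j}),\qquad \partial_v^l\Ric=O(r^{-n-\varepsilon})
\end{equation}
uniformly on $Q$, for derivatives of all orders $j,l$.
\end{dfn}

These are the usual decay rates in general relativity. The model $L_0$ need not be quadratic. In Section~\ref{s:mass} we define, by a flux integral at infinity, a smooth \emph{mass function} $\mm\colon A_0\to\R$. Its value $m=\mm(K)$ is the Newtonian mass:
\begin{equation}\label{newton}
N^2=1-2m\,r^{2-n}+o(r^{2-n}).
\end{equation}
For the four-dimensional Schwarzschild metric, $\mm(\tau,\xi)=m(\tau^2+|\xi|^2)$.

\begin{thm}[Positive mass]\label{t:pmt}
Let $(\tilde M,L)$ be an asymptotically flat, standard stationary Finsler spacetime with $\Ric\ge0$ on $A$. Then $N\le1$, and one of the following holds:
\begin{enumerate}
\item $\mm(v)>0$ for every $v\in A_0$, and in particular $m>0$;
\item $\mm\equiv0$, $\partial M=\emptyset$, and $(\tilde M,L)$ is isometric to its flat model by a diffeomorphism preserving $K$.
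\end{enumerate}
\end{thm}

\begin{thm}[No solitons]\label{t:lic}
An asymptotically flat, standard stationary Finsler spacetime with $\partial M=\emptyset$ and $\Ric=0$ is isometric to its flat model. The same holds if $\Ric=0$ is weakened to $\Ric\ge0$ and $\Ric(K)=0$.
\end{thm}

A complementary result for black holes, Theorem~\ref{t:hor}, says that real-analytic Finsler spacetimes which are smooth up to the light cones and have a bifurcate Killing horizon are Lorentzian.

\begin{rmk}
Non-Lorentzian spacetimes satisfying the hypotheses of Theorem~\ref{t:pmt} are easy to obtain. Take a static fluid star, inside which $\Ric>0$ on causal vectors, and add any small anisotropic term supported in its interior.

Theorem~\ref{t:lic} also applies to the variational vacuum equation in dimension four, when the mean Landsberg tensor vanishes and some power $F^k$, $k\ge2$, is smooth with non-degenerate Hessian on the light cones. Indeed that equation then reduces to $\Ric=0$ \cite{PV}.
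\end{rmk}

The classical proofs do not carry over. The stationary vacuum equation is not elliptic, and its linearisation has non-trivial solutions with compact spatial support (Remark~\ref{r:lin}). Moreover, information about $L$ near $K$ says nothing a priori about the other directions.

We start from the idea of Penrose, Sorkin and Woolgar \cite{PSW} that a negative mass produces a line. It was implemented with timelike lines by Chru\'sciel and Galloway \cite{CG}, who conclude by the Lorentzian splitting theorem. The Finslerian timelike splitting theorems \cite{LMO,COO} assume weighted Ricci bounds and yield isometries only in the Berwald case, so we proceed differently. In Section~\ref{s:mass} we find a differential relation that propagates a zero of $\mm$ from one direction to all the others. In Sections~\ref{s:jac} and \ref{s:lines} we show, by conformal perturbations, that $\mm(v)\ge0$, and that equality gives a line asymptotic to $v$ through every point. In Section~\ref{s:rig} we deduce that, if the mass vanishes, then so do the curvature operator and the Berwald curvature.

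We use the following conventions. We decrease $q$ so that $q<n-2$, and we fix
\[0<\alpha<\min\{1,\ \varepsilon,\ q,\ 2q-n+2\}.\]
The symbol $|\cdot|$ also denotes an auxiliary Riemannian norm on $M$, Euclidean on the end. We write $W_R$ for the compact connected manifold $M\setminus\{r>R\}$. The letters $c,C$ denote positive constants which may change from line to line.

\section{The Ricci scalar}\label{s:ric}
Indices run from $0$ to $n$, $\partial_i$ is a derivative on the base, and a dot before an index denotes a fibre derivative. Geodesics are the projected integral curves of the spray
\[S=v^i\partial_i-2G^i\frac{\partial}{\partial v^i},\qquad G^i=\tfrac14g^{il}\big(v^k\partial_kL_{\cdot l}-\partial_lL\big).\]
The function $F$ is constant along them, and so is $\En$ in the stationary case. The curvature operator and the Ricci scalar are
\begin{equation}\label{ric}
R^i_k=2\partial_kG^i-S(G^i_{\cdot k})-G^i_{\cdot j}G^j_{\cdot k},\qquad \Ric=R^i_i .
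\end{equation}
We need the following standard facts \cite{Shen,JSo,Min}. Along a unit geodesic $\gamma$, the derivative $DY^i=\dot Y^i+G^i_{\cdot j}Y^j$ preserves $g_{\dot\gamma}$, the operator $R$ is self-adjoint, and $R\dot\gamma=0$. Call $\gamma$ \emph{stable} if it avoids the boundary and each compact arc maximises proper time among nearby timelike curves with the same endpoints. In this case
\[I(Y,Y):=\int\big(g_{\dot\gamma}(DY,DY)-g_{\dot\gamma}(RY,Y)\big)ds\ge0\]
for all compactly supported $Y$ orthogonal to $\dot\gamma$.

\begin{lem}\label{l:focus}
Let $\gamma\colon\R\to\tilde M$ be a stable unit geodesic.
\begin{enumerate}
\item Let $\beta\in C^1(\R)$ satisfy $\Ric(\dot\gamma)+\dot\beta\ge0$. If $\beta$ is bounded, then $\Ric(\dot\gamma)+\dot\beta$ is integrable. If $\beta\to0$ at both ends, then $\Ric(\dot\gamma)+\dot\beta\equiv0$.
\item If $\Ric(\dot\gamma)\ge0$, then $R=0$ along $\gamma$.
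\end{enumerate}
\end{lem}
\begin{proof}
Let $Y_1,\dots,Y_n$ be a parallel orthonormal frame of $\dot\gamma^\perp$. Put $\zeta_T(s)=\zeta(s/T)$, where $\zeta$ has compact support and equals $1$ near $0$. Then
\begin{equation}\label{trace}
0\le\sum_aI(\zeta_TY_a,\zeta_TY_a)=O(1/T)-\int\Ric(\dot\gamma)\zeta_T^2 .
\end{equation}
Hence $\int(\Ric(\dot\gamma)+\dot\beta)\zeta_T^2\le O(1/T)-2\int\beta\zeta_T\dot\zeta_T$, and (1) follows as $T\to\infty$. In case (2), each term of the sum in \eqref{trace} tends to $0$. By the Cauchy--Schwarz inequality, $I(\zeta_TY_a,Y)\to0$ for every compactly supported $Y\perp\dot\gamma$. For large $T$ this quantity equals $-\int g_{\dot\gamma}(RY_a,Y)$, so $RY_a=0$.
\end{proof}

From now until Section~\ref{s:hor}, $(\tilde M,L)$ is standard stationary and asymptotically flat. The tensor
\[a^{ij}=F^2g^{ij}+2v^iv^j\]
is positive definite, as one sees in an orthonormal basis containing $v/F$. The next lemma says that a conformal factor acts on $\Ric$ through an elliptic operator, up to a derivative along geodesics.

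\begin{lem}\label{l:conf}
Let $\psi$ be a function on $M$ and $\sigma=\delta\,\chi\circ\psi$, where $\delta>0$ and $0\le\delta\chi'\le1$. Let $\tilde S$ and $\tRic$ be the spray and the Ricci scalar of $\tilde L=e^{2\sigma}L$. There is a smooth function $\beta$ on $A$ such that $|\beta|\le C|d\sigma|$ and
\begin{equation}\label{conf}
\tRic+\tilde S\beta\ge\Ric+\delta\chi''a^{ij}\partial_i\psi\,\partial_j\psi+\delta\chi'\big(a^{ij}\partial_i\partial_j\psi-C\Gamma|d\psi|-C|d\psi|^2\big).
\end{equation}
This holds with $\Gamma=1$ on any compact subset of $A$, in a fixed finite atlas. It holds with $\Gamma=r^{-1-q}$ for large $r$ and $v$ in any compact subset of $A_0$. The constant $C$ does not depend on $\psi,\chi,\delta$.
\end{lem}
\begin{proof}
The definition of $G^i$ gives $\tilde G^i=G^i+Q^i$, where $Q^i=\frac12a^{il}\partial_l\sigma$. The function $\beta=Q^i_{\cdot i}$ does not depend on the chart, and \eqref{ric} gives
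\[\tRic+\tilde S\beta=\Ric+2\partial_iQ^i+2Q^jG^i_{\cdot i\cdot j}-2G^i_{\cdot j}Q^j_{\cdot i}-Q^i_{\cdot j}Q^j_{\cdot i}.\]
The right-hand side is $\Ric+a^{ij}\partial_i\partial_j\sigma+O(\Gamma|d\sigma|+|d\sigma|^2)$.
\end{proof}

\begin{lem}\label{l:lapse}
Locally on $M$, $\Ric(K)\ge\frac12g_K^{ij}\partial_i\partial_j(N^2)-C|dN|$.
\end{lem}
\begin{proof}
Nothing depends on $t$, so at $v=K$ we have
\begin{equation}\label{GK}
G^i=\tfrac14g^{il}\partial_l(N^2),\qquad G^i_{\cdot j}=g^{il}\Omega_{lj}+O(|dN|),
\end{equation}
where $\Omega_{lj}=\frac14(\partial_jL_{\cdot l}-\partial_lL_{\cdot j})$. The form $\Omega$ is skew and $\Omega(\cdot,K)=O(|dN|)$. Thus $-G^i_{\cdot j}G^j_{\cdot i}$ equals the squared norm of $\Omega|_{K^\perp}$, up to $O(|dN|)$. Also $S(G^i_{\cdot i})=-2G^jG^i_{\cdot i\cdot j}=O(|dN|)$ at $K$. Now use \eqref{ric}.
\end{proof}

\section{The mass as a function of the direction}\label{s:mass}
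In this section $g$ is the fundamental tensor of $L_0$, $b^l=(g^{il})_{\cdot i}$ and $X=v^i\partial_i$. For $v$ in a compact subset of $A_0$, we cut off $L-L_0$ to obtain a smooth function $h(x,v)$, defined for all $x\in\R^n$ and equal to $L-L_0$ for large $r$. The linearisation of $G^i$ at $L_0$ is $\frac14g^{il}(Xh_{\cdot l}-\partial_lh)$. By \eqref{ric}, the linearisation $f$ of the Ricci scalar is therefore given by
\begin{equation}\label{lin}
-2f=g^{il}\partial_i\partial_lh-g^{il}X\partial_ih_{\cdot l}+\tfrac12X^2\big(g^{il}h_{\cdot i\cdot l}+b^lh_{\cdot l}\big)-\tfrac12b^lX\partial_lh .
\end{equation}
We have $f=\Ric+O(r^{-2-2q})=O(r^{-n-\alpha})$, and the same holds for the fibre derivatives of $f$.

\begin{dfn}
The \emph{mass function} is
\[\mm(v)=\frac1{(n-2)\,|\mathbb S^{n-1}|}\int_{\R^n}f(x,v)\,dx,\qquad v\in A_0 .\]
\end{dfn}

Since \eqref{lin} is a divergence in $x$, the integral is a flux at infinity and does not depend on the cut-off. The function $\mm$ is smooth and homogeneous of degree $2$. A linear change of the coordinates $x$ multiplies it by a positive constant.

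\begin{lem}\label{l:exp}
Let $F_0(v)=1$. Choose linear coordinates on $\R^n$ in which the spatial block of $g^{ij}+2v^iv^j$ is the identity. Then there is a smooth function $\varphi(x)$, with $d\varphi=O(r^{-q})$, such that
\[h(x,v)=d\varphi(v)+2\mm(v)\,r^{2-n}+O(r^{2-n-\alpha}).\]
\end{lem}
\begin{proof}
In these coordinates \eqref{lin} reads $-2f=\Delta h+Xp$, with $p$ smooth and $O(r^{-1-q})$. Let $\Phi$ be the decaying fundamental solution of $\Delta$. As $1<1+q<n$, the convolution $-d\Phi*p$ is a smooth closed one-form of size $O(r^{-q})$. Write it as $d\varphi$. Then $h-d\varphi(v)+2\Phi*f$ is harmonic and tends to zero, so it vanishes. Finally, $f=O(r^{-n-\alpha})$ and $\alpha<1$ give $-\Phi*f=\mm(v)r^{2-n}+O(r^{2-n-\alpha})$.
\end{proof}

For $v=K$ this is \eqref{newton}. We now compare the values of $\mm$ in different directions. In the Lorentzian case the next lemma expresses the vanishing of the integrated stresses of a stationary system, which underlies the equality of the Komar and ADM masses \cite{Beig}.

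\begin{lem}\label{l:laue}
Let $v\in A_0$, and let $k\ne0$ be a covector with $k(K)=k(v)=0$. Put $k^l=g^{li}k_i$ and $\kappa=k^lk_l$, which is positive. Then
\begin{align}
k^l\mm_{\cdot l}&=\lambda(v,k)\,\mm,\label{c1}\\
g^{ij}\mm_{\cdot i\cdot j}-2\kappa^{-1}k^ik^j\mm_{\cdot i\cdot j}&=O(|\mm|+|\partial_v\mm|),\label{c2}
\end{align}
where $\lambda$ is smooth and the estimate is locally uniform in $(v,k)$.
\end{lem}
\begin{proof}
Fix $k$, and regard $u=k(v)$, $k^l$ and $\kappa$ as functions of $v$ near the given vector. The $x$-derivatives of $h$ of order at least $n$ are integrable, together with their fibre derivatives. So the Fourier transform of $h$ in $x$ is continuous away from the origin and smooth in $v$. By \eqref{lin}, $2\hat f(sk,\cdot)=P\big(s^2\hat h(sk,\cdot)\big)$ for $s>0$, where
\[P\eta=\kappa\eta-uk^l\eta_{\cdot l}+\tfrac12u^2\big(g^{il}\eta_{\cdot i\cdot l}+b^l\eta_{\cdot l}\big)-\tfrac12u\,b^lk_l\,\eta .\]
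As $s\to0$, $\hat f(sk,\cdot)$ converges in $C^2$ to a positive multiple of $\mm$. It is therefore enough to prove \eqref{c1} and \eqref{c2} for every function $p=P\eta$, with constants independent of $\eta$.

On $\{u=0\}$ we have $p=\kappa\eta$ and $k^lp_{\cdot l}=(k^l\kappa_{\cdot l}-\frac12\kappa\, b^lk_l)\eta$. This proves \eqref{c1}. Next, expanding the left-hand side gives the identity
\begin{equation}\label{cube}
P(u\phi)=\tfrac12u^3\big(g^{il}\phi_{\cdot l}\big)_{\cdot i}.
\end{equation}
Since $\eta-p/\kappa$ is divisible by $u$, replacing $\eta$ with $p/\kappa$ does not change the $2$-jet of $P\eta$ on $\{u=0\}$. So we may assume $|\eta|+|\partial_v\eta|\le C(|p|+|\partial_vp|)$ there. On $\{u=0\}$,
\[p_{\cdot i\cdot j}=\kappa\eta_{\cdot i\cdot j}-k_ik^l\eta_{\cdot l\cdot j}-k_jk^l\eta_{\cdot l\cdot i}+k_ik_jg^{ab}\eta_{\cdot a\cdot b}+O(|\eta|+|\partial_v\eta|).\]
The second derivatives of $\eta$ cancel on contraction with $g^{ij}-2\kappa^{-1}k^ik^j$, which proves \eqref{c2}.
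\end{proof}

\begin{prop}\label{p:ode}
If $\mm\ge0$ on $A_0$ and $\mm$ has a zero, then $\mm\equiv0$.
\end{prop}
\begin{proof}
Let $\xi\ne0$ satisfy $dt(\xi)=0$. Consider a segment $v=K+\rho\xi$, $0\le\rho\le\rho_1$, in $A_0$, and put $\mu(\rho)=\mm(K+\rho\xi)$. We claim that
\begin{equation}\label{ode}
\Big|\mu''+\frac{n-3}{\rho}\,\mu'\Big|\le C\Big(|\mu'|+\frac{|\mu|}{\rho}\Big),\qquad0<\rho\le\rho_1 .
\end{equation}
Let $\Pi$ be the plane spanned by $K$ and $\xi$, and $\Pi^\perp$ its $g_v$-orthogonal complement. Write $\xi=c_1\nu+c_2v$, where $\nu\in\Pi$ is a unit vector orthogonal to $v$ and $c_1>0$. These data are smooth on $[0,\rho_1]$. By \eqref{c1} and homogeneity, $|\partial_v\mm|\le C(|\mu|+|\mu'|)$. Denoting the Hessian of $\mm$ by $H$, homogeneity also gives
\[H(v,v)=2\mu,\qquad c_1^2H(\nu,\nu)=\mu''+O(|\mu|+|\mu'|).\]

Let $w\in\Pi^\perp$ be a unit vector and $k=g_v(w,\cdot)$. Let $\theta$ be the covector which vanishes on $K$ and on $\Pi^\perp$ and has $\theta(\xi)=1$. For all $s$, the covector $k-s\theta/\rho$ annihilates $K$ and $v+sw$. We may thus differentiate \eqref{c1} along the curve $(v+sw,\,k-s\theta/\rho)$ at $s=0$, obtaining
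\[H(w,w)-\rho^{-1}\theta^l\mm_{\cdot l}=O\big(|\mu'|+|\mu|/\rho\big).\]
Since $\theta(v)=\rho$ and $\theta(\nu)=(1-c_2\rho)/c_1$, we have $\theta^l\mm_{\cdot l}=\mu'/c_1^2+O(\rho|\mu'|+|\mu|)$. Hence
\[c_1^2H(w,w)=\mu'/\rho+O\big(|\mu'|+|\mu|/\rho\big).\]
As $\dim\Pi^\perp=n-1$, substitution in \eqref{c2} gives \eqref{ode}.

Every ray of $A_0$ meets a segment of this kind, and a zero of $\mm$ is a minimum. If $\mu(\rho_1)=0$, then $\mu'(\rho_1)=0$, and \eqref{ode} gives $\mu=0$ on $(0,\rho_1]$ by Gronwall's lemma. So in every case $\mm(K)=0$, and $\mu(0)=\mu'(0)=0$ for every $\xi$.

Let $y(\rho)=\max_{[0,\rho]}|\mu'|$. Then $|\mu|\le\rho y$, so $|(\rho^{n-3}\mu')'|\le C\rho^{n-3}y$. Since $n\ge3$, integration gives $y(\rho)\le C\int_0^\rho y$. Hence $y\equiv0$.
\end{proof}

\begin{rmk}\label{r:lin}
Let $L_0$ be the Minkowski metric. By \eqref{cube}, $h=X\phi$ solves $f=0$ whenever $\phi(x,v)$ solves the wave equation in $v$. An example is $\phi=\zeta(x)\operatorname{Re}(v^1+iv^2)^2/(v^0+v^3)$, for any compactly supported $\zeta\not\equiv0$. This $h$ is not quadratic in $v$, so it does not come from a change of coordinates. Thus the linearised version of Theorem~\ref{t:lic} is false.
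\end{rmk}

\section{The Jacobi metrics of a stationary Finsler spacetime}\label{s:jac}
The fibre Hessian of $F$ at $v$ is negative semi-definite, with kernel $\R v$. Let $0\ne\xi\in T_xM$. By Definition~\ref{d:stat}, the function $\tau\mapsto\En(\tau,\xi)=\partial_\tau F(\tau,\xi)$ is defined on a half-line and decreases strictly from $+\infty$ to $N(x)$. For $E>N(x)$ we can therefore define the \emph{Jacobi metric}
\[J_E(\xi)=\min_\tau\big(E\tau-F(\tau,\xi)\big),\qquad J_E(0)=0 .\]
The minimum is non-degenerate, and it is attained at the only $\tau$ with $\En(\tau,\xi)=E$. So $J_E$ is smooth off the zero section and positively homogeneous of degree $1$. Its fibre Hessian is positive semi-definite with kernel $\R\xi$. By concavity of $F$ we have $J_E(\xi)+(\partial_vF)_K(\xi)>0$. Thus $J_E$ may take negative values, but locally it is a Finsler metric plus an exact form.

If a timelike curve $\gamma$ projects on the curve $\sigma$ in $M$, then
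\begin{equation}\label{mau}
E\,\Delta t-\int F(\dot\gamma)\ge\int J_E(\dot\sigma),
\end{equation}
with equality if $\gamma$ has energy $E$. Every piecewise regular $\sigma$ has a lift of energy $E$. Along that lift $\partial_xJ_E=-\partial_xF$ and $\partial_\xi J_E=-\partial_\xi F$. So the geodesics of $J_E$ are the projections of the timelike geodesics of energy $E$, and by \eqref{mau} the minimising ones lift to maximising ones.

Suppose that the boundary of a domain $W$ satisfies the convexity condition $\ddot\bb<0$ for geodesics of energy $E$. After extending $L$ slightly, a short geodesic with endpoints in $W$ stays in $W$, since $\bb$ has no interior minimum along it near $\partial W$. Hence a curve that minimises the $J_E$-length in $W$ is a geodesic, and it can meet $\partial W$ only at its endpoints.

To minimise globally we need the following bound. Its proof uses the critical value of Ma\~n\'e \cite{Mane}.

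\begin{prop}\label{p:red}
Let $\Ric\ge0$. Every piecewise smooth timelike curve with closed projection on $M$ has proper time at most $\Delta t$. In particular $N\le1$.
\end{prop}
\begin{proof}
Suppose that the ratio of proper time to $\Delta t$ exceeds $E_1>1$ for some such curve. The function $F$ is bounded on $A\cap\{dt=1\}$. Over compact sets this follows from concavity and (ii). For large $r$, the concave function $F(K+\cdot)$ has its maximum near $0$, because $F_0(K+\cdot)$ has a strict maximum at $0$. Let $E_2$ be larger than the supremum of $F$ on this set.

Choose $R$ so large that $W=W_R$ contains the projected curve, that $N<E_1$ on $\{r=R\}$, and that $\partial W$ is convex for the energies in $[E_1,E_2]$ (Lemma~\ref{l:esc}). Since $W$ is connected and has boundary, it carries a function $\psi$ without critical points. Apply Lemma~\ref{l:conf} with $\chi(s)=e^{\Lambda s}$, taking first $\Lambda$ large and then $\delta$ small. We obtain $\tilde L$ on $\R\times W$ such that
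\[\tRic+\tilde S\beta\ge c>0\]
on the unit vectors of energy at most $E_2$. For small $\delta$ the properties of $\partial W$ persist. Moreover, the supremum $E_*$ of the above ratio, taken for $\tilde L$ over the curves with closed projection in $W$, lies in $[E_1,E_2]$. By Lemma~\ref{l:focus}(1), we reach a contradiction if we find in $\R\times W$ a complete stable $\tilde L$-geodesic of energy $E_*$. From now on everything refers to $\tilde L$. The orbits of $K$ show that $E_*\ge\max_WN$.

Suppose first that $E_*=N(x_0)$ for some $x_0$. Then $x_0\notin\{r=R\}$. If $x_0\in\partial M$, then $dN$ is a non-positive multiple of $d\bb$ at $x_0$. By \eqref{GK}, the geodesic with initial velocity $K$ has $\ddot\bb\ge0$, against convexity. So $x_0$ is an interior point, and the orbit of $K$ over $x_0$ is maximising by the definition of $E_*$.

Suppose now that $E_*>\max_WN$, and put $J=J_{E_*}$. By the equality case of \eqref{mau}, closed curves in $W$ have non-negative $J$-length. So the infimum $u(x)$ of the $J$-lengths of curves in $W$ from a base point to $x$ is finite and Lipschitz. The \emph{defect} $\int_\sigma J-\Delta u$ of a curve $\sigma$ is non-negative and additive.

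For $E<E_*$ close to $E_*$, \eqref{mau} gives a closed curve of negative $J_E$-length. Its defect is at most $C(E_*-E)$ times its auxiliary length. Running through such curves periodically and averaging, we find arcs $\sigma_j\colon[-j,j]\to W$ of unit auxiliary speed whose defects tend to $0$. A subsequence converges locally uniformly to a curve $\sigma\colon\R\to W$. By lower semicontinuity $\sigma$ has zero defect, so it is minimising.

Locally $J$ is a Finsler metric plus an exact form. Hence an arc of auxiliary length $1$ and small diameter $\varrho$ has defect at least $c-C\varrho$. It follows that the diameters of the sets $\sigma([s,s+1])$ are bounded away from zero, so $\sigma$ has infinite length in both directions. Its lift of energy $E_*$ is the required geodesic.
\end{proof}

\begin{cor}\label{c:pos}
Let $\Ric\ge0$ and $E>1$. There is a smooth, compactly supported function $u$ on $M$ such that $c|\xi|\le J_E(\xi)-du(\xi)\le C|\xi|$ on $TM$.
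\end{cor}
\begin{proof}
Fix $E'\in(1,E)$. By Lemma~\ref{l:esc} we have $J_E-J_{E'}\ge c|\cdot|$ and $J_E\le C|\cdot|$ on $M$. Since $F_0\le dt$, we also have $J_{E'}\ge c|\cdot|$ outside some $W_{R'}$. By Proposition~\ref{p:red}, closed curves have non-negative $J_{E'}$-length. So the $J_{E'}$-lengths of the curves with endpoints in $W_{R'}$ are bounded below. For $R$ large enough, every curve with endpoints in $\{r\ge R\}$ therefore has non-negative $J_{E'}$-length.

Let $u_0(x)$ be the infimum of the $J_{E'}$-lengths of curves from $\{r\ge R\}$ to $x$. This function is Lipschitz, vanishes on $\{r\ge R\}$, and satisfies $du_0\le J_{E'}$ almost everywhere. Mollification in charts, with a partition of unity, preserves the last inequality up to an arbitrarily small multiple of $|\cdot|$. This gives $u$.
\end{proof}

\section{Timelike lines and the sign of the mass}\label{s:lines}
In this section $\Ric\ge0$. Fix $v=(\tau_0,\xi_0)\in A_0$ with $F_0(v)=1$ and $\xi_0\ne0$. Its energy $E$ is larger than $1$. We use the coordinates of Lemma~\ref{l:exp}, rotated so that $\xi_0$ is a positive multiple of the last basis vector $e_n$.

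A \emph{line} of energy $E$ is a unit geodesic of that energy, defined on $\R$, whose projection minimises the $J_E$-length between any two of its points. By Corollary~\ref{c:pos}, its projection leaves every compact set at both ends. We call it a \emph{$v$-line} if its velocity tends to $v$ at both ends. By Lemma~\ref{l:esc}, a $v$-line satisfies
\begin{equation}\label{vel}
|\dot\gamma-v|\le Cr^{-q}\qquad\text{wherever }r\ge R_1 .
\end{equation}

We perturb $L$ by means of the functions
\[\psi_\pm=\pm r^{2-n}+r^{2-n-\alpha},\qquad \Delta\psi_\pm=\alpha(n-2+\alpha)\,r^{-n-\alpha}.\]
Let $V$ be a smooth function on $M$, equal to $\psi_\pm$ for large $r$, and let $\tilde L=e^{2\delta V}L$. If $\delta>0$ is small, depending on $V$, the inequalities of Corollary~\ref{c:pos} persist for $\tilde L$. So does \eqref{vel}, with $C$ and $R_1$ independent of $V$ and $\delta$.

\begin{lem}\label{l:line}
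If $\delta$ is small and $\mm(v)\mp\delta<0$, then $\tilde L$ has a $v$-line.
\end{lem}
\begin{proof}
Let $J=\tilde J_E-du$, a complete Finsler metric on $M$, and let $J_0$ be the Jacobi metric of $L_0$ at energy $E$. The minimum defining $J_0$ is non-degenerate. Hence $J-J_0=O(r^{-q})$ in $C^1$ on the unit sphere, and by Lemma~\ref{l:exp}
\begin{align*}
J(x,\xi_0)-J_0(\xi_0)&=1-\tilde F(x,v)+O(r^{-2q})\\
&=\tfrac12d\varphi(\xi_0)+(\mm(v)\mp\delta)\,r^{2-n}+O(r^{2-n-\alpha}).
\end{align*}
Let $p$ be the differential of $J_0$ at $\xi_0$. Let $w$ be a smooth function on $M$ equal to $p(x)+\frac12\varphi(x)$ for large $r$, and put $J'=J-dw$. The minimisers of $J$ and $J'$ with fixed endpoints are the same.

For $|\xi|=1$ set $\vartheta=\frac12|\xi-e_n|^2=1-\xi^n$. The function $J_0-p$ is comparable to $\vartheta$. The difference $J'-(J_0-p)$ varies by $O(r^{-q}\sqrt\vartheta)$ between $e_n$ and $\xi$, and $2q>n-2+\alpha$. Young's inequality therefore gives, for large $r$ and $|\xi|=1$,
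\begin{equation}\label{two}
2c\vartheta-m_0r^{2-n}-C_0r^{2-n-\alpha}\le J'(x,\xi)\le C\vartheta-m_0r^{2-n}+C_0r^{2-n-\alpha},
\end{equation}
where $m_0=-(\mm(v)\mp\delta)/|\xi_0|>0$. For $y\in\R$ define
\begin{align*}
U_\rho(y)&=m_0\max(\rho,|y|)^{2-n}+C_0\max(\rho,|y|)^{2-n-\alpha},\\
Z(y)&=m_0(\rho_0^2+y^2)^{(2-n)/2}-C_0(\rho_0^2+y^2)^{(2-n-\alpha)/2}.
\end{align*}
Here $\rho_0$ is so large that $Z>0$ and \eqref{two} holds for $r\ge\rho_0$. The function $Z-U_\rho$ is integrable on $\R$, also when $n=3$, and it increases to $Z$ as $\rho\to\infty$. Fix $\rho>\rho_0$ with $\int_\R(Z-U_\rho)>0$ and $U_\rho\le c$.

Since $1=\xi^n+\vartheta$, \eqref{two} gives $J'\ge c\vartheta-U_\rho(x^n)\xi^n$ on $\{r\ge\rho\}$. So an arc in this region which goes from $x^n=y_1$ to $x^n=y_2$ satisfies
\begin{equation}\label{low}
\int J'\ge c\int\vartheta\,ds-\int_{y_1}^{y_2}U_\rho ,
\end{equation}
where $s$ is Euclidean arclength.

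Let $\sigma_T$ be a minimiser from $\rho_0e_1-Te_n$ to $\rho_0e_1+Te_n$. Comparison with the straight segment gives
\begin{equation}\label{up}
\int_{\sigma_T}J'\le-\int_{-T}^TZ .
\end{equation}
By \eqref{low} and the choice of $\rho$, the curve $\sigma_T$ meets $W_\rho$ for large $T$. Cut it at its first and last points in $W_\rho$. The middle arc has bounded length, and its $J'$-length is bounded below. Applying \eqref{low} to the two outer arcs and using \eqref{up}, we see that $\int\vartheta\,ds$ over these arcs is bounded independently of $T$.

Parametrise $\sigma_T$ so that it first meets $W_\rho$ at $s=0$. A subsequence converges to a minimising geodesic defined on $\R$, along whose ends $\vartheta$ is integrable. By Lemma~\ref{l:esc} its direction has a limit at each end, and both limits must be $e_n$. Its lift of energy $E$ is a $v$-line.
\end{proof}

\begin{prop}\label{p:lines}
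We have $\mm(v)\ge0$. If $\mm(v)=0$, then $\partial M=\emptyset$ and every point of $\tilde M$ lies on a $v$-line.
\end{prop}
\begin{proof}
We shall take $V=\chi\circ\psi$, where $\chi$ is convex and non-decreasing, $\chi(s)=s$ near $0$, and $\psi=\psi_\pm$ on $\{r\ge R\}$. Along a $v$-line of $\tilde L$, \eqref{vel} shows that the spatial block of $a^{ij}$ is the identity up to $O(r^{-q})$. The bracket in \eqref{conf} is then at least
\[\alpha(n-2+\alpha)r^{-n-\alpha}-Cr^{-n-q}-Cr^{2-2n}.\]
Fix $R$, independently of $\chi$ and of the small $\delta$, so that this is positive and $\psi_-$ is increasing for $r\ge R$. Along any $v$-line of $\tilde L$ we then have
\begin{equation}\label{far}
\tRic+\tilde S\beta\ge0\ \text{ where }r\ge R,\qquad\tRic+\tilde S\beta>0\ \text{ for large }r,
\end{equation}
and $\beta\to0$ at both ends. By Lemma~\ref{l:focus}(1), such a line must contain a point over $W_R$ where $\tRic+\tilde S\beta<0$.

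Suppose that $\mm(v)<0$. Take $\psi=\psi_-$, choose $\chi$ constant on $(-\infty,\psi_-(R)]$, and extend $V$ to $W_R$ as a constant. For small $\delta$, Lemma~\ref{l:line} gives a $v$-line of $\tilde L$. But $\tRic+\tilde S\beta=\Ric\ge0$ over $W_R$, a contradiction.

Suppose that $\mm(v)=0$. Let $B$ be a small ball in the interior of $M$, and increase $R$ so that $B\subset W_R$. Extend $\psi_+$ from $\{r\ge R\}$ to a Morse function $\psi$ on $M$, with no critical points on $\partial M$ and with $\psi>\psi_+(2R)$ on $W_R$. After composing with a diffeomorphism supported in the interior of $W_R$, we may assume that its finitely many critical points lie in $B$.

Choose $\chi$ convex, with $\chi(s)=s$ for $s\le\psi_+(2R)$ and $\chi''\ge\Lambda\chi'$ on $\psi(W_R)$. If $\Lambda$ is large and $\delta$ is small, \eqref{conf} gives $\tRic+\tilde S\beta>0$ on the unit vectors of energy $E$ over $W_R\setminus B$. Lemma~\ref{l:line} gives a $v$-line of $\tilde L$ for every small $\delta$, and this line must pass over $B$.

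Let $\delta\to0$. Minimality and \eqref{vel} pass to the limit, so $L$ has a $v$-line over $\bar B$. Shrinking $B$, taking limits again and translating in $t$, we obtain a $v$-line through every point of $\tilde M$. Since no complete timelike geodesic touches a timelike convex boundary, $\partial M=\emptyset$.
\end{proof}

\section{On the structure of Finsler spacetimes with zero mass}\label{s:rig}
Let $A^+=\{v\in A:\En(v)>1\}$.

\begin{lem}\label{l:flat}
If $\Ric\ge0$ and $\mm\equiv0$, then every unit geodesic of energy $E>1$ is a line. Consequently the curvature operator vanishes on $A^+$.
\end{lem}
\begin{proof}
We know that $\partial M=\emptyset$. Let $\gamma$ be a unit geodesic of energy $E$ along which $r\to\infty$ in the future, and let $v$ be its limit velocity. Choose the parameter so that $r_0=r(\gamma(0))$ is large and $\gamma(0)$ is far in the future. Let $\gamma_1$ be a $v$-line with $\gamma_1(0)=\gamma(0)$.

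By Lemma~\ref{l:esc} and \eqref{vel}, for $s\ge0$ both velocities are $O(r_0^{-q})$-close to $v$, and $r\ge c(r_0+s)$ on the segment from $\gamma(s)$ to $\gamma_1(s)$. The difference $y=\gamma-\gamma_1$ thus satisfies $y(0)=0$, $\dot y(\infty)=0$ and
\[|\ddot y|\le C(r_0+s)^{-2-q}|y|+C(r_0+s)^{-1-q}|\dot y|.\]
Since $|y(s)|\le s\sup|\dot y|$, integration gives $\sup|\dot y|\le Cr_0^{-q}\sup|\dot y|$. For large $r_0$ this forces $\gamma=\gamma_1$.

So, among the unit vectors of energy $E$, those tangent to lines are exactly those whose geodesic escapes in the future. The first set is closed and non-empty, and the second is open by Lemma~\ref{l:esc}. As $E>N$, the unit vectors of energy $E$ form a bundle of $(n-1)$-spheres over $\tilde M$, which is connected. This proves the first assertion. The second follows from Lemma~\ref{l:focus}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pmt}]
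Proposition~\ref{p:red} gives $N\le1$. Proposition~\ref{p:lines} and continuity give $\mm\ge0$ on $A_0$. By Proposition~\ref{p:ode}, either (1) holds or $\mm\equiv0$. Assume the latter, so that $\partial M=\emptyset$ and Lemma~\ref{l:flat} applies.

We first argue as in Akbar-Zadeh's theorem on Finsler metrics of zero flag curvature \cite{AZ}. The $hh$-curvature of the Berwald connection is a combination of second fibre derivatives of $R^i_k$, so it vanishes on $A^+$. The Bianchi identity for the Berwald curvature $B^i_{jlm}=G^i_{\cdot j\cdot l\cdot m}$ then reads $B^i_{jlm|k}=B^i_{jkm|l}$, where the bar is the horizontal covariant derivative \cite{Shen}. Contraction with $v^k$ shows that $B$ is parallel along the geodesics tangent to $A^+$. Along such a geodesic, $G^i_{\cdot j}$ and $B$ are $O(s^{-1-q})$ as $s\to\infty$. So parallel frames converge to frames and $B\to0$. Hence $B=0$ on $A^+$.

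The fibres of $A^+$ are connected. Therefore $2G^i=\Gamma^i_{jk}(x)v^jv^k$ on $A^+$, for a torsion-free affine connection $\nabla$ on $\tilde M$. This connection is flat, and $\Gamma^i_{jk}=O(r^{-1-q})$. The field $K$ is affine, so $\nabla K$ is parallel. As $\nabla K$ tends to zero at infinity, $\nabla K=0$.

Since $F$ is constant along horizontal curves, parallel transport along any curve preserves $F$ as long as the vector stays in $A^+$. It also preserves $K$, hence $\En$. By condition (iii) the vector then never leaves $A^+$.

Let $z\in\tilde M$, and let $\mathcal P\colon T_z\tilde M\to\R^{n+1}$ be the limit of parallel transport along a line through $z$. It is a linear isomorphism fixing $K$. The transports of a vector $v\in A_z^+$ eventually lie in a compact subset of $A_0\setminus\R K$, by Lemma~\ref{l:esc}. So $\mathcal Pv\in A_0\setminus\R K$ and $F_0(\mathcal Pv)=F(v)$. Conversely, if $\mathcal Pv\in A_0\setminus\R K$, then the transports of $v$ eventually lie in $A^+$, so $v\in A^+_z$. Letting $v\to K$ we get $N(z)=1$. Thus $A_z=A_z^+\cup\R_+K$, and $\mathcal P$ is a linear isometry from $(A_z,L)$ onto $(A_0,L_0)$.

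It follows that $L$ and the Lorentzian metric $g_K$ are parallel. The restriction of $g_K$ to $K^\perp$ descends to a complete flat Riemannian metric on $M$, asymptotic to the Euclidean one. By the Bishop--Gromov theorem, $M$ with this metric is Euclidean space. So the parallel form $-g_K(K,\cdot)$ equals $dt'$, where $t'-t$ is a function on $M$. Together with Euclidean coordinates on $M$, $t'$ gives global affine coordinates on $\tilde M$. In these coordinates $L$ and $K$ are constant, and $\mathcal P$ provides the isometry in (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lic}]
We have $N\le1$, and $N\to1$ at infinity. If $N\not\equiv1$, then $N$ attains its minimum. By Lemma~\ref{l:lapse}, $g_K^{ij}\partial_i\partial_j(N^2)\le C|d(N^2)|$ locally. The spatial block of $g_K^{ij}$ is positive definite, because the covectors annihilating $K$ are spacelike for $g_K$. The strong minimum principle makes $N$ constant, a contradiction. So $N\equiv1$, and $m=0$ by \eqref{newton}. Now apply Theorem~\ref{t:pmt}.
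\end{proof}

\section{Bifurcate Killing horizons}\label{s:hor}
Theorem~\ref{t:lic} leaves black holes as the natural candidates for non-trivial stationary vacuum solutions. In this section we use no field equation and no asymptotic condition. We assume instead that $L$ is \emph{smooth up to the light cones}: it extends smoothly to a neighbourhood of $\bar A\setminus0$, and the closed cones $\bar A_z$ contain no straight line. Killing horizons of Finsler spacetimes are studied in \cite{MinH}.

Let $K$ be a Killing vector field, so that its local flow $\Psi_t$ preserves $A$ and $L$. A zero $z$ of $K$ is a \emph{bifurcation point} if, in suitable linear coordinates $(u,w,y)\in\R\times\R\times\R^{n-1}$ on $T_z\tilde M$, the maps $\Phi_t=(d\Psi_t)_z$ are the boosts
\[\Phi_t(u,w,y)=(e^{\kappa t}u,\ e^{-\kappa t}w,\ y),\qquad\kappa>0 .\]
This is how the horizon Killing field acts at the bifurcation sphere of a Schwarzschild or subextremal Kerr black hole.

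\begin{thm}\label{t:hor}
Let $L$ be smooth up to the light cones, and let $z$ be a bifurcation point of a Killing vector field. Then the Cartan tensor $\frac14L_{\cdot i\cdot j\cdot k}$ vanishes to infinite order along $A_z$. If moreover $L$ is real-analytic on $A$, then it is the quadratic form of a Lorentzian metric.
\end{thm}
\begin{proof}
We use a rescaling argument in the spirit of Benz\'ecri \cite{Ben}. For $v=(u,w,y)\in A_z$, the vectors $e^{-\kappa t}\Phi_{\pm t}v$ tend to $(u,0,0)$ and to $(0,w,0)$. As $\bar A_z$ contains no line, we may assume that $u,w>0$ on $A_z$ and that $(1,0,0),(0,1,0)\in\bar A_z$.

Let $\mathcal V$ be a finite-dimensional $\Phi_t$-invariant space of functions on $A_z$ which are homogeneous of degree $2$ and smooth up to the boundary. We claim that $\mathcal V$ consists of quadratic forms. Restrict $\mathcal V$ to the slice $u=1$. It is invariant under composition with $T_t(w,y)=(e^{-2\kappa t}w,e^{-\kappa t}y)$. For $f\in\mathcal V$ and $t\ge0$, write $f=f_t\circ T_t$. Then $\|f_t\|\le Ce^{Ct}$ in any norm on $\mathcal V$. Each point of the slice tends to the origin under $T_t$, and the elements of a basis of $\mathcal V$ have bounded derivatives near the origin. So, at each point, the derivatives of $f$ of order $l$ are $O(e^{(C-l\kappa)t})$. They vanish for large $l$, and $f$ is a polynomial on the slice. Hence $f=P_1/u^a$ on $A_z$, for a polynomial $P_1$. By symmetry, $f=P_2/w^b$. Since $u$ and $w$ are coprime, $f$ is a polynomial, and the claim follows.

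In a chart centred at $z$, let $L_j(x,v)$ be the term of degree $j$ in the Taylor expansion of $L$ in $x$. Suppose that $L_i$ is quadratic in $v$ for all $i<j$. In the identity
\[L\big(\Psi_t(x),(d\Psi_t)_xv\big)=L(x,v),\]
the terms of degree $j$ show that $L_j(\Phi_tx,\Phi_tv)-L_j(x,v)$ is quadratic in $v$. So the coefficients of $L_j$, together with the quadratic forms, span a space $\mathcal V$ as above. By induction every $L_j$ is quadratic in $v$, which is the first assertion. The second follows because $A$ is connected.
\end{proof}

For a quadratic $L$ the equation $\Ric=0$ is Einstein's vacuum equation. Thus the classical uniqueness theorems for the Schwarzschild and Kerr solutions, reviewed in \cite{CCH}, apply under their usual hypotheses to the real-analytic vacuum spacetimes in Theorem~\ref{t:hor}.

\section{Conclusions}
Anisotropy produces neither negative mass nor vacuum solitons, although it enlarges the space of linearised solutions considerably. It also produces no new real-analytic black holes with a bifurcate horizon, among the metrics that are smooth up to the light cones.

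Three cases lie outside these results. The first is that of smooth, non-analytic black holes, for which Theorem~\ref{t:hor} gives only a statement to infinite order. The second is the variational vacuum equation with non-zero mean Landsberg tensor, where $\Ric$ need not have a sign.

The third is that of metrics which are singular along $K$, as the stationary splittings $-\Lambda\tau^2+2B(\xi)\tau+F^2(\xi)$ of \cite{CS} generally are. Smoothness at $K$ is used in an essential way in Proposition~\ref{p:ode}. For the Minkowski model with $n=3$, the function $\tau|\xi|$ is non-negative, vanishes at $K$, and satisfies \eqref{c1} and \eqref{c2} for $\xi\ne0$. It has the form of the term $B(\xi)\tau$. It would be interesting to know whether this second kind of mass is carried by a complete vacuum solution.

\appendix
\section{Geodesics in the asymptotic region}
The following lemma uses only the first estimate in \eqref{af}, for finitely many derivatives. Its constants depend only on $L_0$, on the interval of energies and on the constants in that estimate.

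\begin{lem}\label{l:esc}
Let $1<E_1\le E_2$. There are $R_1$, $C$ and a compact set $Q\subset A_0\setminus\R K$ such that every unit geodesic $\gamma$ with energy in $[E_1,E_2]$ has the following properties.
\begin{enumerate}
\item Wherever $r\ge R_1$, we have $\dot\gamma\in Q$ and $\frac{d^2}{ds^2}r^2\ge1/C$.
\item If $r_0=r(\gamma(0))\ge R_1$ and $\dot r(0)\ge0$, then $\gamma$ is defined for all $s\ge0$ and $r(\gamma(s))\ge(r_0+s)/C$. Moreover $\dot\gamma$ converges to a unit vector $v$ of $L_0$ with the same energy, and $|\dot\gamma(s)-v|\le C(r_0+s)^{-q}$.
\end{enumerate}
The analogue of (2) for $s\le0$ holds if $\dot r(0)\le0$.
\end{lem}
\begin{proof}
Choose $1<E_1'<E_1$ and $E_2'>E_2$. The vectors of $A_0$ with $dt=1$ and $L_0$-energy in $[E_1',E_2']$ form a compact set which does not contain $K$. On this set the energy of $L$ converges uniformly to that of $L_0$ as $r\to\infty$. Both energies increase along the half-lines issuing from $K$ in $\{dt=1\}$. So for large $r$ the set contains every vector with $dt=1$ and $L$-energy in $[E_1,E_2]$. Rescaling gives $Q$.

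On $Q$ the spatial speed is bounded above and away from zero, and $\ddot\gamma=-2G=O(r^{-1-q})$. Thus $\frac{d^2}{ds^2}r^2=2|\dot x|^2+O(r^{-q})$, which proves (1). In the situation of (2) it follows that $r^2\ge r_0^2+s^2/(2C)$. The remaining assertions follow by integrating $|\ddot\gamma|\le C(r_0+s)^{-1-q}$.
\end{proof}

\end{document}
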